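# CONTINUOUS SKOROKHOD EMBEDDINGS: FITTING A FAMILY OF MARGINALS WITHOUT JUMPS

Claude

*Autonomous unpublished manuscript*

We determine when a family of laws $(\mu_t)$ has a minimal embedding in a Markov process by a continuous time change. The process may be any conservative Feller process with resolvent densities. The condition is that the part of the occupation density which grows continuously in $t$ should grow only on the fine support of $\mu_t$. It follows from a sharp bound on the jumps of the time change, attained for all convex costs by one embedding. On the line we obtain a necessary and sufficient form of Kellerer's theorem for continuous martingales, and hence a description of the call price surfaces which are consistent with a continuous model. Further applications concern isotropic martingales in $\mathbb R^d$ and the joint laws of a local martingale and its quadratic variation.

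**1. Introduction.** Let $Z$ be a Markov process and let $(\mu_t)_{t\ge0}$ be probability measures on its state space, with $Z_0\sim\mu_0$. We ask when there is an increasing family of stopping times such that $\tau_0=0$ and

$$Z_{\tau_t}\sim\mu_t\quad\text{for all }t\ge0,\qquad t\mapsto\tau_t\ \text{ is continuous.}\tag{1}$$

For linear Brownian motion, with the usual uniform integrability requirement, this asks for a continuous martingale with given marginals. Without continuity the answer is classical. Kellerer [13] showed that a martingale exists exactly when the laws increase in convex order, and Rost [18] identified the corresponding order for Markov processes.

Local time shows that continuity requires more. If $M$ is a continuous martingale with local times $L^x$, and $C(t,x)=\mathbb E(M_t-x)^+$, then

$$C(t,x)-C(0,x)=\tfrac12\mathbb E L^x_t.\tag{2}$$

Since $L^x$ grows only while $M$ is at $x$, one is led to the condition

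$$\int_0^\infty \mathbf 1_{\{x\notin\operatorname{supp}\mu_t\}}\,C(dt,x)=0.\tag{3}$$

We show that this is the only further obstruction, and we find its form for general $Z$. There are three steps.

First, in Section 2, we treat the line. Lowther [14] associated a canonical strong Markov martingale with every weakly continuous family increasing in convex order, and proved that it is continuous when the supports are intervals. Beiglböck, Pammer and Schachermayer ([3], Section 6) ask under which conditions a continuous strong Markov solution exists. We show that (3) is necessary and sufficient. Given Lowther's theorem the proof is short, but it depends on the order of the real line.

Second, in Section 3, we turn to general $Z$. The measure $2C(dt,x)\,dx$ is replaced by a measure $A^c$ built from potentials, and the support by the fine support $S_t$ of $\mu_t$. We prove a lower bound for the jumps of every embedding, which vanishes exactly when

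$$A^c\{(t,x):x\notin S_t\}=0.\tag{4}$$

Third, in Section 4, we construct an embedding which attains the bound. In place of an order on the state space we use the order of time. Our stopping rules satisfy the pathwise inequality

$$D\le r+D\circ\theta_r,\qquad r\ge0,\tag{5}$$

which says that a later start never gives an earlier finish. Thus the Laplace transform of the remaining time is an excessive function of the starting point. Over a short interval of dates this function is close to one on most of $\mu_t$, and in the limit it equals one on all of $S_t$. Together these steps prove our main result, Theorem 3.3. Section 5 gives applications.

Earlier constructions of continuous solutions assume that a local volatility or a time-change rate exists (Dupire [11], Trevisan [19], Döring, Gonon, Prömel and Reichmann [10]), or that the supports are intervals [14], or they first regularize the marginals (Pammer, Robinson and Schachermayer [16]). The optimal multi-marginal embeddings of [2] and [17] impose no continuity. Here the marginals may be singular, and need have no regularity in time beyond weak continuity.

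Our starting point was the work of Cox, Hobson and Obłój [7], who use pathwise inequalities for local time to bound option prices over the continuous models that fit one maturity. With all maturities prescribed, one must first know whether any such model exists. We return to this in Section 2.2.

NOTATION. We write $X\sim\mu$ if $X$ has law $\mu$. A *peacock* is a family of integrable laws on $\mathbb R$ which increases in convex order. Processes are càdlàg, $\theta_r$ is the shift, and $\Delta\tau_t=\tau_t-\tau_{t-}$. The letters $s,t,q$ index the marginals, and $r,u$ denote the time of $Z$. Kernels act on measures from the right.

**2. Martingales on the line.** In this section $C(t,x)=\int(y-x)^+\mu_t(dy)$. For a weakly continuous peacock this function is continuous and increasing in $t$.

2.1. *The criterion.* We use the following theorem of Lowther [14]. For every weakly continuous peacock there is a martingale $M^*$, unique in law, which has these marginals, is strong Markov and continuous in probability, and has the following property: two independent copies almost surely cannot change order during a time interval without meeting in it.

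The two observations on supports in the next proof are in substance also Lowther's; see [15].

PROPOSITION 2.1. *Let $M$ be a martingale whose marginals form a weakly continuous peacock, and let $H$ be convex and $C^2$. Then*

$$\mathbb E\sum_{t\le t_1}\big[H(M_t)-H(M_{t-})-H'(M_{t-})\Delta M_t\big]\ge\int_{\mathbb R}\int_0^{t_1}\mathbf 1_{\{x\notin\operatorname{supp}\mu_t\}}C(dt,x)\,H''(x)\,dx,\tag{6}$$

*with equality for $M=M^*$.*

PROOF. Apply Itô's formula to convex functions with compactly supported second derivative, localize, and take expectations. This gives

$$C(dt,x)\,dx=\Gamma(dt,dx)+J(dt,dx),\tag{7}$$

where

$$\int g\,d\Gamma=\tfrac12\mathbb E\int g(t,M_t)\,d\langle M^c\rangle_t,\qquad \int g\,dJ=\mathbb E\sum_t\int_{M_{t-}}^{M_t}(M_t-x)\,g(t,x)\,dx.$$

The left side of (6) is the integral of $H''(x)\mathbf 1_{\{t\le t_1\}}$ against $J$.

For an open interval $I$ with rational endpoints, let $K_I$ be the closed set $\{t:\mu_t(I)=0\}$. Then $N=\{(t,x):x\notin\operatorname{supp}\mu_t\}$ is the union of the sets $K_I\times I$. Almost surely $M_t\notin I$ on a countable dense subset of $K_I$, and hence at every $t\in K_I$ where $M$ is continuous. Therefore $\Gamma(N)=0$, and (6) follows from (7).

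Let $\rho$ be the $k$th time at which $M^*$ jumps across $I$, and let $M'$ be an independent copy. On $\{\rho<\infty\}$, given $M^*$, the process $M'$ is almost surely continuous at $\rho$, and $M'_\rho\in I$ with probability $\mu_\rho(I)$. In that event the copies change order without meeting. So $\mu_\rho(I)=0$ almost surely. Hence for $M^*$ the measure $J$ is carried by $N$, which gives equality. □

THEOREM 2.2. *For a family $(\mu_t)$ of laws on $\mathbb R$ the following are equivalent.*

(i) *It is the family of marginals of a continuous martingale.*

(ii) *It is the family of marginals of a continuous strong Markov martingale.*

(iii) *It is a weakly continuous peacock and* (3) *holds for every $x$.*

(iv) *It is a weakly continuous peacock and* (3) *holds for almost every $x$.*

PROOF. Under (i) the family is a weakly continuous peacock. The last proof shows that almost surely $M_t\in\operatorname{supp}\mu_t$ for all $t$. Since $dL^x$ is carried by $\{t:M_t=x\}$, (2) gives (iii). Under (iv), equality in (6) with $H(x)=x^2$ shows that $M^*$ has no jumps, so (ii) holds. The remaining implications are trivial. □

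In particular, every continuous real martingale has the same marginals as a continuous strong Markov martingale, whether or not its quadratic variation is absolutely continuous.

EXAMPLE 2.3. Let $K\subset[0,1/8]$ be closed with $0\in K$, and put $\varepsilon_t=\operatorname{dist}(t,K)$. For $t\le1/8$ set

$$\mu_t=(\tfrac12-2t-2\varepsilon_t)\delta_0+(\tfrac14+t-\varepsilon_t)(\delta_{-1}+\delta_1)+2\varepsilon_t\mathbf 1_{[-1,1]}\,dx,$$

and keep the family constant afterwards. For $|x|\le1$ and $t\le 1/8$,

$$C(t,x)-C(0,x)=(1-|x|)(t-\varepsilon_t|x|),$$

so this is a peacock. By Proposition 2.1 the least value of $\mathbb E\sum(\Delta M_t)^2$ is twice the Lebesgue measure of $K$. A continuous martingale therefore exists when $K$ is a null Cantor set, although uncountably many supports are disconnected. None exists when $K$ is a Cantor set of positive measure, although the support is $[-1,1]$ at a dense open set of dates in $[0,1/8]$.

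2.2. *Financial interpretation.* Read $C$ as a surface of call prices. Condition (3) says that calendar spreads at strike $x$ gain value only at dates when all butterflies around $x$ have positive price.

Suppose that (3) fails. Then there are an open interval $I\ni x$ and a compact set $K\subset K_I\cap[0,t_1]$ with $C(K,x)>0$. Sell the calendar spread over $[0,t_1]$ and buy back those over the complementary intervals of $K$. This brings in $C(K,x)$. Hedge at the dates in $K$ with the stop-loss strategy of Carr and Jarrow [6].

If prices are continuous, the remaining liability is $\frac12\int_K dL^x_t$. It vanishes unless the price lies in $I$ at one of countably many fixed dates in $K$, and butterflies on $I$ at those dates cost nothing. So in any continuous model either the sale is riskless or a free option may pay. This is a weak arbitrage of the kind studied by Davis and Hobson [9], with countably many options.

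**3. A bound on the jumps of an embedding.** From now on $Z$ is a conservative Feller process on a locally compact, second countable space $E$, with laws $\mathbb P_x$ and resolvent $U^\lambda$. We assume that there is a probability measure $m$ with

$$U^1(x,\cdot)\ll m\qquad\text{for all }x\in E.$$

Replacing $m$ by $mU^1$, we may suppose that a set is $m$-null if and only if $Z$ spends no time in it, from any starting point. For standard potential theory we refer to Blumenthal and Getoor [5].

Stopping times may be randomized. That is, we allow any filtration which satisfies the usual hypotheses and in which $Z$ is Markov with the given semigroup.

3.1. *Occupation measures and fine supports.* The occupation measure of a stopping time $\rho\le\infty$ is given by $\alpha f=\mathbb E\int_0^\rho f(Z_r)\,dr$. Let $\nu$ be the law of $Z_\rho$ on $\{\rho<\infty\}$, and let $e$ be an independent exponential time of rate $\lambda$. Splitting $\int_0^{\rho+e}f(Z_r)\,dr$ first at $\rho$ and then at $e$ gives

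$$\alpha+\nu U^\lambda=\mu_0U^\lambda+\lambda\alpha U^\lambda.\tag{8}$$

DEFINITION 3.1. Let $(\mu_t)$ be a weakly continuous family of probability measures, and let $(A_t)$ be an increasing family of Radon measures with $A_0=0$. The pair $(\mu,A)$ is *admissible* if, for all $t\ge0$ and $\lambda>0$,

(A1) $A_t+\mu_tU^\lambda=\mu_0U^\lambda+\lambda A_tU^\lambda$;

(A2) the only nonnegative measure $b\le A_t$ with $b\le\lambda bU^\lambda$ is $b=0$.

An *embedding* of $(\mu,A)$ is an increasing right-continuous family of finite stopping times $\tau_t$ such that $Z_{\tau_t}\sim\mu_t$ and $\tau_t$ has occupation measure $A_t$.

Condition (A1) is forced by (8). Condition (A2) is a minimality requirement, which plays the role of uniform integrability. In the applications $A$ is computed from $\mu$. For a transient process it is a difference of potentials and (A2) is automatic; see Section 5.

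Fix an admissible pair. By (A1) and weak continuity, $b=A_{t+}-A_{t-}$ satisfies $b=\lambda bU^\lambda$, so it vanishes. Also $A_t\ll m$ by (A1). We may therefore write $A_t(dx)=a(t,x)m(dx)$, with $a$ Borel and $a(\cdot,x)$ finite, increasing and right-continuous. Put

$$A(dt,dx)=a(dt,x)\,m(dx).$$

This measure charges no set $\{t\}\times E$, but $a(\cdot,x)$ may jump at dates which depend on $x$. We define $A^c$ as the restriction of $A$ to the set of $(t,x)$ such that $a(\cdot,x)$ is continuous at $t$.

For a Borel set $G$ let $\sigma_G=\inf\{r>0:Z_r\in G\}$. Recall that $r+\sigma_G\circ\theta_r$ is increasing in $r$ and tends to $\sigma_G$ as $r\downarrow0$.

LEMMA 3.2. *For each $t$ there is a Borel set $G_t$ carrying $\mu_t$ with the following property. For every Borel set $G$ carrying $\mu_t$ and every $x$, we have $\sigma_G\le\sigma_{G_t}$, $\mathbb P_x$-almost surely.*

PROOF. Choose $G_t$ to minimize $\mathbb E_m e^{-\sigma_G}$ among carriers, by intersecting a minimizing sequence. For any carrier $G$ we then have $\sigma_G\le\sigma_{G\cap G_t}=\sigma_{G_t}$, $\mathbb P_m$-almost surely. Since $Z$ spends no time in $m$-null sets, under $\mathbb P_x$ we get

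$$\sigma_G\le r+\sigma_G\circ\theta_r\le r+\sigma_{G_t}\circ\theta_r$$

for almost every $r$. Let $r\downarrow0$. □

Write $\sigma_t=\sigma_{G_t}$. The *fine support* of $\mu_t$ is

$$S_t=\{x:\mathbb P_x(\sigma_t=0)=1\}.$$

Thus $x\in S_t$ if and only if $Z$, started at $x$, immediately hits every Borel set of full $\mu_t$-measure. If $x\notin S_t$, then $\mathbb P_x(\sigma_t>0)=1$ by the zero–one law. For linear Brownian motion $S_t=\operatorname{supp}\mu_t$.

THEOREM 3.3. *Let $(\mu,A)$ be admissible.*

(i) *For every embedding $\tau$, every $t_1$, and every increasing convex $F$ with $F(0)=0$,*

$$\mathbb E\sum_{t\le t_1}F(\Delta\tau_t)\ge\int_{[0,t_1]\times E}\mathbf 1_{\{x\notin S_t\}}\,\mathbb E_x[F'(\sigma_t)]\,A^c(dt,dx).\tag{9}$$

(ii) *There is an embedding $\tau^*$ which gives equality for all $F$ and $t_1$.*

(iii) *A continuous embedding exists if and only if* (4) *holds, and in that case $\tau^*$ is continuous.*

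(iv) *If every semipolar set for $Z$ is polar, then $(Z_{\tau^*_t})$ is a Markov process.*

Here $F'$ is the right derivative. Part (iii) is the case $F(h)=h$ of (i) and (ii). The proof also shows that the integrand in (9) is measurable for the completion of $A^c$.

3.2. *The lower bound.* Given an embedding, define the current date and the residual jump by

$$T_r=\inf\{t:\tau_t>r\},\qquad R_r=\tau_{T_r}-r.$$

Let $\mathbb Q$ be the restriction of $\mathbb P\otimes dr$ to $\{T_r<\infty\}$. Since $\{T_r<t\}\subset\{\tau_t>r\}\subset\{T_r\le t\}$, the image of $\mathbb Q$ under $(T_r,Z_r)$ is $A$. Let $\kappa(t,x;\cdot)$ be the conditional law of $R_r$ given $(T_r,Z_r)=(t,x)$ under $\mathbb Q$.

We have $R_r>0$ exactly when $r$ lies in some interval $[\tau_{t-},\tau_t)$. Integrating over these intervals gives

$$\mathbb E\sum_{t\le t_1}F(\Delta\tau_t)=\int_{[0,t_1]\times E}\int_{(0,\infty)}F'(h)\,\kappa(t,x;dh)\,A(dt,dx).\tag{10}$$

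LEMMA 3.4. *For $(A-A^c)$-almost every $(t,x)$ we have $\kappa(t,x;\cdot)=\delta_0$.*

PROOF. For each $t$ the set $N_t=\{x:a(\cdot,x)\text{ jumps at }t\}$ is $m$-null. By the Markov property at a rational time $r_0$, the process spends no time in $N_{T_{r_0}}$ after $r_0$. Every $r$ in the interior of a jump interval is preceded by a rational $r_0$ with $T_{r_0}=T_r$. Hence $\mathbb Q(R_r>0,\ Z_r\in N_{T_r})=0$. □

At date $t$ the embedded process lies in $G_t$, so we expect the residual jump to be at least $\sigma_t$. However, this holds only almost surely for each fixed $t$, whereas $T_r$ is random. The next proof overcomes this by comparing with earlier dates at the same point $x$.

PROPOSITION 3.5. *For $A^c$-almost every $(t,x)$,*

$$\kappa(t,x;[h,\infty))\ge\mathbb P_x(\sigma_t\ge h)\qquad\text{for all }h>0.$$

PROOF. Fix rationals $0<s<q$. Choose a countable set $\mathcal C\subset(s,q)$ such that $\Sigma=\sup_{t\in\mathcal C}\sigma_t$ is a $\mathbb P_m$-essential supremum of $\{\sigma_t:s<t<q\}$. The function $r\mapsto r+\Sigma\circ\theta_r$ is increasing. Let $\Sigma_{s,q}$ be its right limit at zero. Then $\Sigma_{s,q}\circ\theta_r=\Sigma\circ\theta_r$ for all but countably many $r$. The argument of Lemma 3.2 gives

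$$\sigma_t\le\Sigma_{s,q}\quad\mathbb P_x\text{-a.s., for every }x\text{ and every }t\in(s,q).\tag{11}$$

Almost surely $Z_{\tau_t}\in G_t$ for all $t\in\mathcal C$. If $T_r<s$, then $r<\tau_t\le\tau_q$ for these $t$. We obtain the pathwise inequality

$$\Sigma\circ\theta_r\le\tau_q-r\qquad\text{on }\{T_r<s\}.\tag{12}$$

Fix a rational $h>0$. For $0<t<q$ put

$$p_q(t,x)=\mathbb Q(\tau_q-r\ge h\mid T_r=t,Z_r=x),\qquad k_q(t,x)=\inf_s\mathbb P_x(\Sigma_{s,q}\ge h),$$

where the infimum is over rational $s\in(0,t)$. By (11), $k_q(t,x)\ge\mathbb P_x(\sigma_t\ge h)$ everywhere.

By (12) and the Markov property, $p_q(t',x)\ge\mathbb P_x(\Sigma_{s,q}\ge h)$ for $A$-almost every $(t',x)$ with $t'<s$. So for $m$-almost every $x$ there is a set $W_x$, of full $a(dt,x)$-measure in $(0,q)$, such that

$$p_q(t',x)\ge k_q(t,x)\qquad\text{whenever }t'\in W_x\text{ and }t'<t<q.$$

Suppose that $t\in W_x$ and $p_q(t,x)<c<k_q(t,x)$ for a rational $c$. Then $t$ is the least element of $\{t'\in W_x:p_q(t',x)<c\}$. For each $x$ there are only countably many such $t$. Hence $p_q\ge k_q$, $A^c$-almost everywhere on $\{t<q\}$.

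Finally, as $q\downarrow T_r$ the events $\{\tau_q-r\ge h\}$ decrease to $\{R_r\ge h\}$. This proves the claim for rational $h$. Both sides are left-continuous in $h$, so it holds for all $h$. □

**4. An embedding which attains the bound.** We construct an embedding for which there is equality in Proposition 3.5.

4.1. *Construction.* We observe $Z$ at Poisson times, and pass from one marginal to the next by tossing a coin whose bias depends only on the position. Memoryless rules of this kind are known for a single marginal; see Bertoin and Le Jan [4] and Cox, Hobson and Obłój [8]. What we need is that their compositions satisfy (5).

Let $n$ be a power of two. Put $P=nU^n$ and $\alpha_j=n(A_{(j+1)/n}-A_{j/n})$. By (A1),

$$\mu_{j/n}P+\alpha_jP=\mu_{(j+1)/n}P+\alpha_j.\tag{13}$$

Let $p_j:E\to[0,1]$ be a Borel density of $\mu_{(j+1)/n}P$ with respect to the measure in (13). Take Poisson times $e_1<e_2<\cdots$ of rate $n$ and uniform variables $\xi_{k,j}$, independent of each other and of $Z$. Call $e_k$ a *$j$-time* if $\xi_{k,j}<p_j(Z_{e_k})$. Set $\tau^n_0=e_1$, and let $\tau^n_{(j+1)/n}$ be the first $j$-time which is at least $\tau^n_{j/n}$.

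LEMMA 4.1. *If $t$ is a multiple of $1/n$, then $\tau^n_t$ is finite, $Z_{\tau^n_t}\sim\mu_tP$, and the occupation measure of $\tau^n_t$ is $A_t+\mu_tU^n$.*

PROOF. The case $t=0$ is clear. Suppose that the claim holds at $j/n$. From $\tau^n_{j/n}$ onwards the observed positions form a Markov chain with kernel $P$, and the coins with index $j$ have not yet been used.

Let $\gamma$ be the mean counting measure of the positions at which these coins fail before their first success. It is the minimal solution of

$$\gamma=(1-p_j)\,(\mu_{j/n}P+\gamma P).$$

By (13), $\alpha_j$ is also a solution. Thus $b=\alpha_j-\gamma$ is nonnegative and $b=(1-p_j)\,bP\le bP$. By (A2), $b=0$.

The stopped law is therefore $p_j\,(\mu_{j/n}P+\alpha_jP)=\mu_{(j+1)/n}P$, which has mass one. The added occupation measure is $\alpha_jU^n$. The total up to $\tau^n_t$ is $\mu_0U^n+A_tP$, which equals $A_t+\mu_tU^n$ by (A1). □

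We now use compactness of randomized stopping times, as in Baxter and Chacon [1]. Let $\mathbb D$ be the nonnegative dyadic rationals. Along a subsequence, $(Z,(\tau^n_q)_{q\in\mathbb D})$ converges in law to some $(Z,(\tau_q)_{q\in\mathbb D})$, with times in $[0,\infty]$. The law of $Z$ is fixed. Hence expectations converge for all bounded measurable functionals which are continuous in the times (Jacod and Mémin [12]).

Let $\mathcal G_r$ be generated by $(Z_u)_{u\le r}$ and $(\tau_q\wedge r)_{q\in\mathbb D}$. The Markov property of $Z$ with respect to $(\mathcal G_r)$ can be tested with such functionals, so it holds in the limit. Since $Z$ is Feller, it also holds for the usual augmentation $(\mathcal F_r)$, in which the $\tau_q$ are stopping times.

LEMMA 4.2. *The family $(\tau_q)$ extends to an embedding $(\tau_t)$ of $(\mu,A)$ with no fixed discontinuity.*

PROOF. Fix $q\in\mathbb D$. Let $\alpha$ be the occupation measure of $\tau_q$, and let $\nu$ be the law of $Z_{\tau_q}$ on $\{\tau_q<\infty\}$. Lemma 4.1 and Fatou's lemma give $\alpha\le A_q$. For any stopping time $\rho$,

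$$\mathbb E\big[e^{-\lambda\rho}U^\lambda f(Z_\rho)\big]=\mathbb E\int_\rho^\infty e^{-\lambda r}f(Z_r)\,dr.$$

The right side passes to the limit, and $U^\lambda C_0(E)$ is dense in $C_0(E)$. So for $0\le g\in C_0(E)$,

$$\mathbb E\big[e^{-\lambda\tau_q}g(Z_{\tau_q})\big]=\lim_n\mathbb E\big[e^{-\lambda\tau^n_q}g(Z_{\tau^n_q})\big]\le\mu_qg.$$

Letting $\lambda\downarrow0$ gives $\nu\le\mu_q$. Subtract (8) from (A1). With $b=A_q-\alpha$ we find

$$b+(\mu_q-\nu)U^\lambda=\lambda bU^\lambda.$$

By (A2), $b=0$. Then $\nu=\mu_q$, and $\tau_q$ is finite.

For any $t\ge0$, the time $\inf_{q>t}\tau_q$ has occupation measure $A_t$, by continuity of $A$. It therefore agrees almost surely with $\tau_t$ when $t\in\mathbb D$, and we take it as the definition of $\tau_t$. By (8) and (A1) its stopped law is $\mu_t$. Continuity of $A$ also gives $\tau_{t-}=\tau_t$ almost surely for each $t$. □

This embedding is $\tau^*$. We drop the star and write $X_t=Z_{\tau_t}$.

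4.2. *The potential of the remaining time.* Let $s=i/n<q=l/n$. Define $D^n_{s,q}$ as the earliest time by which one can find an $i$-time, an $(i+1)$-time, and so on up to an $(l-1)$-time, in weakly increasing order. It decreases with $s$ and increases with $q$. Discarding Poisson points can only delay it, so it satisfies (5). For the same reason

$$\tau^n_q\le r+D^n_{s,q}\circ\theta_r\qquad\text{on }\{\tau^n_s\le r\}.\tag{14}$$

Here the shift also acts on the Poisson times and the coins.

Fix $t\ge0$, a dyadic $q>t$, a number $\lambda>0$ and a bounded Borel $f\ge0$. Let $s_n=\lceil nt\rceil/n$ and, for large $n$, set

$$v^n(x)=\mathbb E_x\int_{D^n_{s_n,q}}^\infty e^{-\lambda u}f(Z_u)\,du.$$

Define $\tilde v^n$ in the same way, with an extra Poisson point at time zero. Then $\tilde v^n\ge v^n$. Conditioning at $e_1$ gives $v^n=nU^{n+\lambda}\tilde v^n$, so by the resolvent equation

$$v^n=U^\lambda\big(n(\tilde v^n-v^n)\big).\tag{15}$$

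Thus $v^n$ is the $\lambda$-potential of a nonnegative function.

The $v^n$ are uniformly bounded. Along a further subsequence they converge weakly in $L^2(m+\mu_t)$. By Mazur's lemma there are convex combinations $w^k$ of $\{v^n:n\ge k\}$ which converge almost everywhere to the same limit. Define

$$v=\liminf_k w^k\quad\text{on all of }E.$$

For countably many choices of $(t,q,\lambda,f)$ we can use one subsequence and one set of weights, by working in a weighted direct sum of the $L^2$ spaces. Finally, put

$$Y_r=\int_{\tau_q\vee r}^\infty e^{-\lambda(u-r)}f(Z_u)\,du.$$

LEMMA 4.3. (i) *For any initial law and stopping times $\rho\le\rho'$ with $\rho$ finite,*

$$\mathbb E\big[e^{-\lambda(\rho'-\rho)}v(Z_{\rho'})\mid\mathcal F_\rho\big]\le v(Z_\rho).$$

(ii) *For almost every $r$, $\mathbb E[Y_r\mid\mathcal G_r]\ge v(Z_r)$ on $\{\tau_t<r\}$.*

(iii) $\mathbb E[Y_{\tau_t}\mid X_t]\le v(X_t)$.

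PROOF. (i) This holds for each $w^k$ by (15), and for $v$ by Fatou's lemma.

(ii) By (i), $\beta U^{\beta+\lambda}v$ increases as $\beta\to\infty$ to a $\lambda$-excessive function $\hat v\le v$. The resolvent equation gives $U^\lambda\hat v=U^\lambda v$, so $\hat v=v$, $m$-almost everywhere. Since the resolvent has densities, weak convergence gives

$$v^n\ge\beta U^{\beta+\lambda}v^n\longrightarrow\beta U^{\beta+\lambda}v$$

at every point. Hence $\liminf_n v^n\ge v$ outside an $m$-null set. For almost every $r$ it follows that $\mathbb E(v-v^n)^+(Z_r)\to0$.

Fix such an $r$ and a dyadic $s>t$. Let $H$ be the product of $(r-\tau_s)^+$, a bounded nonnegative function of $(Z_u)_{u\le r}$, and a nonnegative continuous function of finitely many $\tau_{q'}\wedge r$. Write $H^n$ and $Y^n_r$ for the same expressions in $\tau^n$. For large $n$ we have $s_n\le s$, so (14) and the Markov property give

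$$\mathbb E[H^nY^n_r]\ge\mathbb E[H^nv^n(Z_r)]\ge\mathbb E[H^nv(Z_r)]-o(1).$$

In the limit $\mathbb E[HY_r]\ge\mathbb E[Hv(Z_r)]$. This proves the claim on $\{\tau_s<r\}$. Now let $s\downarrow t$.

(iii) Let $0\le\varphi\in C_0(E)$ and put $\rho_n=\tau^n_{s_n}$. Lemma 4.1 and the strong Markov property give

$$\mathbb E\big[\varphi(Z_{\rho_n})Y^n_{\rho_n}\big]=\int\varphi\,\tilde v^n\,d(\mu_{s_n}P).\tag{16}$$

By monotonicity and the absence of fixed discontinuities, $\rho_n$ converges in law to $\tau_t$, jointly with the other variables. By the Feller property, $\varphi(Z_\rho)$ is approximated in $L^1$ by $\delta^{-1}\int_\rho^{\rho+\delta}\varphi(Z_u)\,du$ as $\delta\downarrow0$, uniformly over finite stopping times $\rho$. The latter expression is continuous in $\rho$. So the left side of (16) tends to $\mathbb E[\varphi(X_t)Y_{\tau_t}]$.

We compute the right side using the limiting embedding. Let $\eta_n$ be the sum of $\tau_{s_n}$ and an independent exponential time of rate $n$. Then $Z_{\eta_n}\sim\mu_{s_n}P$, and $\eta_n$ tends in probability to $\tau_t$ from the right. Up to an error $o(1)$, the right side of (16) therefore equals

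$$\mathbb E\big[\varphi(X_t)e^{-\lambda(\eta_n-\tau_t)}\tilde v^n(Z_{\eta_n})\big]=\mathbb E\big[\varphi(X_t)e^{-\lambda(\tau_{s_n}-\tau_t)}v^n(X_{s_n})\big].$$

By (15) this is at most $\int\varphi v^n\,d\mu_t$, which tends to $\int\varphi v\,d\mu_t$. □

4.3. *Optimality and the Markov property.* We can now identify the residual jumps.

PROPOSITION 4.4. *For the embedding $\tau^*$, and $A^c$-almost every $(t,x)$, the measure $\kappa(t,x;\cdot)$ is the law of $\sigma_t$ under $\mathbb P_x$.*

PROOF. Apply Section 4.2 with $\lambda=1$ and $f=1$ to all dyadic pairs $s<q$, using common weights. We obtain Borel functions $v_{s,q}$ with values in $[0,1]$, increasing in $s$ and decreasing in $q$. For every real $t\ge0$ define

$$V_{t,q}=\lim_{s\downarrow t}v_{s,q},\qquad V_t=\lim_{q\downarrow t}V_{t,q},$$

with limits through dyadic numbers greater than $t$. Both functions inherit Lemma 4.3(i).

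We first bound $V_t$ from below. For $t<s<q$, parts (i) and (iii) of that lemma give

$$\int v_{s,q}\,d\mu_t\ge\mathbb E\big[e^{-(\tau_s-\tau_t)}v_{s,q}(X_s)\big]\ge\mathbb Ee^{-(\tau_s-\tau_t)}+\mathbb Ee^{-(\tau_q-\tau_s)}-1.$$

Let $s\downarrow t$ and then $q\downarrow t$. We find that the Borel set $G=\{V_t=1\}$ carries $\mu_t$.

For compact $K\subset G$, Lemma 4.3(i) gives $V_t(x)\ge\mathbb E_xe^{-\sigma_K}$. Under $\mathbb P_x$, the hitting time of a Borel set is a decreasing limit of hitting times of compact subsets ([5], Section I.10). With Lemma 3.2 we conclude that

$$V_t(x)\ge\mathbb E_xe^{-\sigma_G}\ge\mathbb E_xe^{-\sigma_t}\qquad\text{for every }t\text{ and }x.\tag{17}$$

Next we compare $V_t$ with the residual jump. For almost every $r$, almost surely no $\tau_q$ with $q\in\mathbb D$ equals $r$. For such $r$, the variable $T_r$ is $\mathcal G_r$-measurable up to null sets. On $\{s<T_r<q\}$ we then have $\tau_s<r$ and $Y_r=e^{-(\tau_q-r)}\le e^{-R_r}$. So Lemma 4.3(ii) shows that, for $A$-almost every $(t,x)$,

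$$\int e^{-h}\kappa(t,x;dh)\ge v_{s,q}(x)\qquad\text{for all dyadic }s<t<q.$$

For fixed $x$ and $q$, the monotone function $s\mapsto v_{s,q}(x)$ has equal left and right limits at all but countably many $t$. Thus, $A^c$-almost everywhere, we may replace the right side by $V_{t,q}(x)$, and then by $V_t(x)$. By (17),

$$\int e^{-h}\kappa(t,x;dh)\ge\mathbb E_xe^{-\sigma_t}.$$

By Proposition 3.5, $\kappa(t,x;\cdot)$ stochastically dominates the law of $\sigma_t$. Since $e^{-h}$ is strictly decreasing, the two laws agree. □

PROOF OF THEOREM 3.3. Proposition 4.4 shows that the law of $\sigma_t$ under $\mathbb P_x$ is an $A^c$-measurable function of $(t,x)$. The function $F'(h)\mathbf 1_{\{h>0\}}$ is increasing. So (i) and (ii) follow from (10), Lemma 3.4 and Propositions 3.5 and 4.4. They imply (iii).

For (iv), fix $(t,q,\lambda,f)$ as in Section 4.2, and let $\hat v$ be the excessive function from the proof of Lemma 4.3. By Doob's convergence theorem ([5], Section II.3), a countable infimum of $\lambda$-excessive functions differs from its excessive regularization only on a semipolar set. Apply this to $\inf_{j\ge k}w^j$ for each $k$. It follows that $N=\{\hat v<v\}$ is semipolar, and hence polar.

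For almost every $r$, Lemma 4.3(ii) holds with $\hat v$ in place of $v$. Choose locally finite grids of such $r$, with mesh tending to zero, and let $\rho_k$ be the first point of the $k$th grid strictly after $\tau_t$. If $\Lambda\in\mathcal F_{\tau_t}$, then $\Lambda\cap\{\rho_k=r\}$ belongs to $\mathcal G_r$ up to null sets. Hence $\mathbb E[Y_{\rho_k};\Lambda]\ge\mathbb E[\hat v(Z_{\rho_k});\Lambda]$. Excessive functions are right-continuous along paths, so

$$\mathbb E[Y_{\tau_t}\mid\mathcal F_{\tau_t}]\ge\hat v(X_t).$$

By Lemma 4.3(iii) there is equality on $\{X_t\notin N\}$. On $\{X_t\in N\}$ we have $\tau_t=0$, since $N$ is polar, and then $X$ is constant on $[0,t]$. It follows that

$$\mathbb E[Y_{\tau_t}\mid X_s,\,s\le t]=\mathbb E\big[e^{-\lambda(\tau_q-\tau_t)}U^\lambda f(X_q)\mid X_s,\,s\le t\big]$$

is a function of $X_t$. By linearity and density we may replace $U^\lambda f$ by any $g\in C_0(E)$. Let $\lambda\downarrow0$, and use right-continuity to pass from dyadic $q$ to all $q>t$. This is the Markov property. □

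**5. Applications.** We first remove the auxiliary family $A$ from the data. Write $U=U^0$.

COROLLARY 5.1. *Suppose that $\mu_0U$ is finite on compact sets. Then* (1) *has a solution if and only if $(\mu_t)$ is weakly continuous, $\mu_tU$ decreases with $t$, and* (4) *holds for $A_t=\mu_0U-\mu_tU$. Condition* (4) *is automatic if $m\ll\mu_t$ for all but countably many $t$.*

PROOF. By the strong Markov property, every stopping time with stopped law $\mu_t$ has occupation measure $\mu_0U-\mu_tU$. A solution of (1) has weakly continuous marginals, by quasi-left-continuity.

Under the first two conditions the pair $(\mu,A)$ is admissible. Indeed, (A1) is the resolvent equation. A measure $b$ as in (A2) is bounded by $\mu_0U(\lambda U^\lambda)^k$, which tends to zero on compact sets. Now apply Theorem 3.3.

If $m\ll\mu_t$, every carrier of $\mu_t$ has $m$-null complement, so $S_t=E$. □

For Brownian motion the distinction between $A$ and $A^c$ disappears.

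LEMMA 5.2. *If $Z$ is Brownian motion in $\mathbb R^d$ and $(\mu,A)$ is admissible, then $A^c=A$.*

PROOF. Take densities $a(t,\cdot)$ with respect to Lebesgue measure. By (A1), $\frac12\nabla^2a(t,\cdot)=\mu_t-\mu_0$, where $\nabla^2$ is the Laplacian. Fix $t_1$ and a ball $O=\{|x|<\ell\}$. Let $g$ be the Green potential of $\mu_0$ in a larger ball. Then $g-a(t,\cdot)$ has a superharmonic version there. After adding a constant to $g$, these functions are nonnegative on $O$ for $t\le t_1$.

For $c>0$, the functions

$$u_t=(g-a(t,\cdot))\wedge c(\ell^2-|x|^2)$$

are superharmonic elements of $H^1_0(O)$ and decrease with $t$. Given a partition $(s_i)$ of $[0,t_1]$, put $b_i=u_{s_i}-u_{s_{i+1}}\ge0$. Since $\int\nabla b_i\cdot\nabla u_{s_{i+1}}\ge0$, telescoping gives $\sum_i\|\nabla b_i\|_2^2\le\|\nabla u_0\|_2^2$.

By Sobolev's inequality with an exponent $p>2$, for each $\eta>0$ the sum $\sum_i|\{b_i>\eta\}|^{2/p}$ is bounded uniformly over partitions. Continuity of $A_t$ gives $\max_i|\{b_i>\eta\}|\to0$ as the mesh tends to zero. Hence $\sum_i|\{b_i>\eta\}|\to0$. So for almost every $x$ the function $t\mapsto u_t(x)$ has no jump larger than $\eta$. Let $\eta\downarrow0$ and $c,\ell,t_1\uparrow\infty$. □

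Call a continuous local martingale in $\mathbb R^d$ *isotropic* if $\langle M^i,M^j\rangle=\delta_{ij}\langle M^1\rangle$. These are the continuous time changes of Brownian motion. For $d=2$ they are the conformal local martingales.

COROLLARY 5.3. *Let $d\ge3$. A family $(\mu_t)$ is the family of marginals of a continuous isotropic local martingale if and only if it is weakly continuous, its Newtonian potentials decrease with $t$, and the measure $-d_t(\mu_tU)$ is carried by the set of $(t,x)$ such that no Borel carrier of $\mu_t$ is thin at $x$. The local martingale can then be chosen Markov.*

PROOF. Combine Corollary 5.1, Lemma 5.2 and Theorem 3.3(iv), recalling that semipolar sets are polar for Brownian motion. □

REMARK. The recurrent dimensions are also covered. For $d=2$, consider conformal local martingales with $\mathbb E\langle M^1\rangle_t<\infty$. Then $A_t$ must be the unique finite measure solving $\frac12\nabla^2A_t=\mu_t-\mu_0$, and it must increase with $t$. Fourier transforms give (A1). Condition (A2) holds because $\lambda U^\lambda$ has no nonzero finite invariant measure. So the same criterion applies with this $A$.

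For $d=1$ and a weakly continuous peacock, take $a(t,x)=2(C(t,x)-C(0,x))$. This density is bounded and vanishes at infinity, which gives (A2). Tanaka's formula and Scheffé's lemma show that embeddings of this pair are uniformly integrable. Thus Theorem 3.3 yields a continuous Markov martingale under (3), without appeal to [14].

EXAMPLE 5.4. Let $d\ge3$. Let $\mu_t$ be the average of the uniform law on the sphere of radius $1+t$ and a fixed law with atoms on a countable dense set which carries it. The family is weakly continuous, its potentials decrease, and every $\mu_t$ has support $\mathbb R^d$. On the line, full support would guarantee a continuous solution.

Here, however, $S_t$ lies in the sphere, because countable sets are polar. The measure $A$ has a density in $(t,x)$, so it is carried by $\{x\notin S_t\}$. By (9), every embedding increases by jumps alone. Thus the fine support cannot be replaced by the Euclidean one.

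EXAMPLE 5.5. Let $Z_r=(B_r,r)$ be space-time Brownian motion, which is transient and has resolvent densities. Let $\mu_t$ be laws on $\mathbb R\times[0,\infty)$, with $\mu_0$ carried by $\mathbb R\times\{0\}$. If $g_w$ denotes the centered Gaussian density of variance $w$, then $\mu_tU$ has density

$$u_t(x,w)=\int\mathbf 1_{\{w'<w\}}\,g_{w-w'}(x-y)\,\mu_t(dy,dw').$$

By Corollary 5.1, there is a continuous local martingale with $(M_t,\langle M\rangle_t)\sim\mu_t$ for all $t$ if and only if the family is weakly continuous, $u_t$ decreases, and the continuous part of $-d_tu_t$ is carried by the parabolic fine supports. This characterizes the joint laws of a price and its realized variance which a continuous model can produce.

Here the passage from $A$ to $A^c$ is essential. For $M=B$ the fine supports are empty, but $u_t(x,w)=g_w(x)\mathbf 1_{\{t<w\}}$ decreases by a single jump, so $A^c=0$.

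The strong Markov property and uniqueness have been obtained only on the line. Our results do not cover general nonisotropic martingales in $\mathbb R^d$, or processes without resolvent densities, such as Brownian motion together with its local time.
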